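\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}

\title[Factorization across fractal singular sets]{Factorization of bi-Lipschitz mappings of $\RR^3$ across fractal singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
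David, Romney and Schul showed that bi-Lipschitz mappings factor into mappings of small distortion after a set of small measure is discarded. We show that in $\RR^3$ nothing has to be discarded when the singular set of the mapping is porous on lines. Such sets include wild Cantor sets, snowflake surfaces, and sets of dimension arbitrarily close to three. If it preserves orientation, the mapping is even the time-one map of a Lipschitz vector field, and for this stronger conclusion porosity on lines is necessary as well as sufficient. We also show that an arbitrary bi-Lipschitz homeomorphism of $\RR^3$ factors on every prescribed set of this kind. We do not settle the unrestricted factorization problem in $\RR^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{factorization problem} asks whether, given $\epsilon>0$, each bi-Lipschitz homeomorphism of $\RR^d$ or $\mathbb S^d$ is a finite composition of $(1+\epsilon)$-bi-Lipschitz homeomorphisms; see \cite[Conjecture 1.1]{FM} and \cite[p.~184]{AIM}. This paper is about the case $d=3$.

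The difficulty comes from the points where the mapping is not smooth. Fletcher and Markovic \cite{FM} factor $C^1$-diffeomorphisms of spheres. Freedman and He \cite{FH} treat the planar logarithmic spiral, which has one singular point. Fletcher and Vellis \cite{FV} treat certain planar multi-twists, which wind about each point of a Cantor set of Assouad dimension less than one. (See \cite{McM} for the quasiconformal problem on closed manifolds.) David, Romney and Schul \cite{DRS} allow any bi-Lipschitz embedding of a cube, and factor it outside an exceptional set of measure less than $\delta$, using a number of factors that depends on $\delta$. The exceptional set absorbs the points near which the mapping changes shape at too many scales.

Our aim is to factor across such points. We make no assumption on how the mapping behaves on its singular set. We assume only that this set does not come close to containing a line segment.

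\begin{definition}\label{def:porous}
Let $K\subset\RR^d$ be closed and non-empty, and let $c>0$. The set $K$ is \emph{$c$-porous on lines} if each line segment $I$ contains a point at distance at least $c|I|$ from $K$, where $|I|$ is the length of $I$.

Let $\omega$ be a non-decreasing function with $\omega(t)\to0$ as $t\to0$. A mapping $f\colon\RR^d\to\RR^d$ is \emph{$\omega$-regular off $K$} if it is $C^1$ on $\RR^d\setminus K$ and
\[
|Df(x)-Df(y)|\le\omega\Big(\frac{|x-y|}{\dist(x,K)}\Big)\quad\text{whenever } |x-y|<\tfrac12\dist(x,K).
\]
We omit $c$ and $\omega$ when their values do not matter.
\end{definition}

The term ``porous on lines'' is taken from Cohen \cite{Cohen}. Regularity off $K$ is the scale-invariant way to say that $K$ contains the singularities of $f$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be an $L$-bi-Lipschitz homeomorphism of $\RR^3$, let $K\subset\RR^3$ be $c$-porous on lines, and let $0<\epsilon\le1$.
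\begin{enumerate}[(i)]
\item If $f$ is $\omega$-regular off $K$, then there are $(1+\epsilon)$-bi-Lipschitz homeomorphisms $f_1,\dots,f_T$ of $\RR^3$, with $T\le C(L,c,\omega)/\epsilon$, such that
\[ f=f_T\circ\dots\circ f_1\quad\text{on all of }\RR^3. \]
\item With no regularity assumption, there are $(1+\epsilon)$-bi-Lipschitz homeomorphisms $f_1,\dots,f_T$ of $\RR^3$, with $T\le C(L,c)/\epsilon$, such that
\[ f=f_T\circ\dots\circ f_1\quad\text{on }K. \]
\end{enumerate}
\end{theorem}

The order $1/\epsilon$ cannot be improved, since $T$ factors produce distortion at most $(1+\epsilon)^T$.

\begin{remark}
Sets that are porous on lines can be large, and they can be topologically complicated. Examples are:
\begin{itemize}
\item all uniformly disconnected sets, including self-similar Antoine necklaces;
\item products of three self-similar Cantor subsets of $\RR$ with separated pieces, whose dimension can be arbitrarily close to $3$;
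\item the snowflake surfaces of David and Toro \cite{DT}, which are images of embeddings $g\colon\RR^2\to\RR^3$ with $|g(x)-g(y)|\approx|x-y|^\alpha$ for some $\alpha<1$.
\end{itemize}
In the last case, a failure of porosity would give a rescaled limit of the surface that contains a segment, and snowflaked metrics admit no non-constant rectifiable curves.
\end{remark}

We now describe the proof. Smoothing $f$ at every scale gives a path of diffeomorphisms that tends to $f$, but each scale takes unit time, so the path has infinite length. One would like to traverse many scales at once. The distortions created at different scales then multiply, and they have to be removed as they appear.

Porosity on lines makes this possible. It provides uniformly small Lipschitz maps whose derivative is almost the identity near $K$, and adding multiples of these maps moves the derivative near $K$ to a prescribed value. The prescribed values come from a bounded contraction of the derivatives at all scales inside $\GL^+(3)$. The corrections need ranges of scales in which nothing else happens. We create such ranges by first applying the same construction to the inverse mapping.

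Several ingredients have precedents. The correcting maps are of the type used by Alberti--Cs\"ornyei--Preiss \cite{ACP} and Bate \cite{Bate}, and prescribing a derivative by small perturbations is in the spirit of Alberti \cite{Alberti}. The contraction of the derivatives uses the bounded primitives of Gromov \cite{Gromov} and quantitative obstruction theory as in Ferry--Weinberger \cite{FW}. The uniform smoothing follows the compactness and patching method of Tukia--V\"ais\"al\"a \cite{TV}.

\subsection{Lipschitz flows}
Call a homeomorphism a \emph{flow map} if it is the time-one map of a time-dependent vector field that is uniformly Lipschitz in space. Cutting the time interval into short pieces factors a flow map into mappings of small distortion. The proof of Theorem \ref{thm:main} produces flow maps, and in this form the hypothesis on $K$ is exactly right.

\begin{theorem}\label{thm:flow}
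For a closed non-empty set $K\subset\RR^3$, the following are equivalent.
\begin{enumerate}[(i)]
\item $K$ is porous on lines.
\item Every orientation-preserving bi-Lipschitz homeomorphism of $\RR^3$ that is regular off $K$ is a flow map.
\end{enumerate}
\end{theorem}

This has no planar analogue, even when $K$ is a point. A planar flow map turns every chord through a bounded angle, so the logarithmic spiral is not a flow map. By contrast, Theorem \ref{thm:flow} shows that the mapping of $\RR^3$ that rotates $x$ about a fixed axis through the angle $\log|x|$ is one.

\begin{remark}\label{rmk:open}
Our results fall short of solving the factorization problem in $\RR^3$. Theorem \ref{thm:main}(i) does not apply to mappings that are singular along a segment, and Theorem \ref{thm:flow} shows that Lipschitz flows cannot handle all such mappings. The examples behind Theorem \ref{thm:flow} are not counterexamples to the factorization problem; see Remark \ref{rmk:twist}.
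\end{remark}

\subsection{Homeomorphisms of the sphere}
Identify $\mathbb S^3$ with $\RR^3\cup\{\infty\}$ and give it the chordal metric. After composing with an isometry, any homeomorphism of $\mathbb S^3$ fixes $\infty$.

\begin{corollary}\label{cor:sphere}
Let $f$ be an $L$-bi-Lipschitz homeomorphism of $\mathbb S^3$ fixing $\infty$. Suppose that $f|_{\RR^3}$ is $\omega$-regular off a set that is $c$-porous on lines. Then, for each $\epsilon>0$, $f$ is a composition of at most $T(L,c,\omega,\epsilon)$ homeomorphisms of $\mathbb S^3$ that are $(1+\epsilon)$-bi-Lipschitz.
\end{corollary}

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and states the topological theorems that we quote. Section \ref{sec:correctors} constructs the correcting maps. Section \ref{sec:towers} contains the main step, Proposition \ref{prop:tower}. These two sections are valid in every dimension $d\ge3$. Section \ref{sec:smoothing} provides the smoothings in dimension three. Theorem \ref{thm:main} is proved in Section \ref{sec:mainproof}, the proof of Theorem \ref{thm:flow} is completed in Section \ref{sec:sharp}, and Corollary \ref{cor:sphere} is proved in Section \ref{sec:sphere}.

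\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $U_X(r)$ for the open $r$-neighborhood of a set $X$, and $U(r)=U_K(r)$ when $K$ is understood. A homeomorphism is \emph{supported} in an open set if it is the identity outside a closed subset of that set. Mollifiers are smooth, non-negative and radial.

A map is \emph{$(A,r)$-smooth} if it is $C^2$, $A$-bi-Lipschitz, and its second derivative is bounded by $A/r$. A path $(H^s)_{s\in[0,1]}$ is \emph{$(A,r)$-smooth} if each $H^s$ is, and $s\mapsto H^s(x)$ and $s\mapsto DH^s(x)$ are Lipschitz with constants $Ar$ and $A$, respectively. By the chain rule, compositions and inverses of such diffeomorphisms and paths are $(A',r)$-smooth, with $A'$ depending only on $A$.

We often use Hadamard's theorem: a $C^1$ map $F\colon\RR^d\to\RR^d$ with $|DF|\le A$ and $|(DF)^{-1}|\le A$ is an $A$-bi-Lipschitz diffeomorphism. By continuity, it is enough to check these bounds almost everywhere.

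\subsection{Flow maps}
Let $\|F\|$ be the infimum of the numbers $C$ such that $F$ is the time-one map of a Borel vector field $v(t,x)$, $0\le t\le1$, with $v(\cdot,0)$ bounded and $\Lip v(t,\cdot)\le C$ for all $t$. Thus $F$ is a flow map when $\|F\|<\infty$. We have $\|F^{-1}\|=\|F\|$ and $\|F\circ G\|\le\|F\|+\|G\|$, and translations have $\|F\|=0$. We record three further facts.

\begin{enumerate}[(F1)]
\item If $\Lip u\le\frac12$, then $\|\id+u\|\le1$. Indeed, take $v(t,\cdot)=u\circ(\id+tu)^{-1}$. Consequently an orientation-preserving $A$-bi-Lipschitz affine map has $\|F\|\le C(A,d)$.
\item If $\|F\|<C$, then for each $T$ the map $F$ is a composition of $T$ maps $\id+u$ that are $e^{C/T}$-bi-Lipschitz and have $\Lip u\le e^{C/T}-1$. This is Gronwall's inequality.
\item If $F_n(0)=0$ and $\|F_n\|<C$, then a subsequence converges locally uniformly to a map $F$ with $\|F\|\le3C+1$. To see this, use (F2) with $T=\lceil3C\rceil$, insert translations so that every factor fixes $0$, and apply the Arzel\`a--Ascoli theorem and (F1).
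\end{enumerate}

\subsection{Results from topology}
The first statement is a standard form of \cite[Theorem 5.1]{EK}.

\begin{theorem}[Edwards--Kirby]\label{thm:EK}
Let $U\subset\RR^3$ be a bounded open neighborhood of a compact set $X$, let $V$ be a neighborhood of a closed set $Z$, and let $\theta>0$. There is $\theta'>0$ with the following property. If $h\colon U\to\RR^3$ is an embedding with $|h-\id|\le\theta'$ and $h=\id$ on $U\cap V$, then there is a homeomorphism $H$ of $\RR^3$, supported in $U$, with $H=h$ on $X$, $H=\id$ on $Z$, and $|H-\id|\le\theta$.
\end{theorem}

\begin{theorem}[Moise, Munkres; see \cite{Moise,Munkres,Hamilton}]\label{thm:MM}
Let $H$ be a homeomorphism of $\RR^3$ that is a $C^\infty$ local diffeomorphism near a closed, possibly empty, set $Y$. For every $\theta>0$ there is a $C^\infty$ diffeomorphism $H'$ of $\RR^3$ with $|H'-H|\le\theta$ and $H'=H$ on $Y$.
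\end{theorem}

\begin{theorem}[Cerf \cite{Cerf}]\label{thm:Cerf}
A $C^\infty$ diffeomorphism of $\RR^3$ supported in an open ball is smoothly isotopic to the identity by an isotopy with compact support in that ball.
\end{theorem}

\section{Porosity and correctors}\label{sec:correctors}

In this section $K\subset\RR^d$ is $c$-porous on lines. A segment centered at a point of $K$ shows that $c\le\frac12$.

Given $s>0$ and $0<\eta<1$, let $w$ equal $\eta$ on $U(s)$ and $4/c$ elsewhere. Let $\varrho(x,y)$ be the infimum of $\int_\gamma w$ over rectifiable curves $\gamma$ from $x$ to $y$. The first lemma says that traveling close to $K$ gives no saving over long distances.

\begin{lemma}\label{lem:weight}
There is $R=R(c,\eta)$ such that $\varrho(x,y)\ge|x-y|$ whenever $|x-y|\ge Rs$.
\end{lemma}

\begin{proof}
Let $m(\ell)$ be the infimum of $\varrho(x,y)/|x-y|$ over pairs with $|x-y|\ge\ell$. This function is non-decreasing and at least $\eta$.

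Suppose that $|x-y|=\ell\ge2s/c$, and let $\gamma$ join $x$ to $y$. Choose $p\in[x,y]$ with $\dist(p,K)\ge c\ell$. The ball $B(p,c\ell/2)$ does not meet $U(s)$ and does not contain $\gamma$. If $\gamma$ meets $B(p,c\ell/4)$, it therefore has length at least $c\ell/4$ outside $U(s)$, and $\int_\gamma w\ge\ell$.

Otherwise $\gamma$ meets the hyperplane through $p$ orthogonal to $[x,y]$ at a point $z$ with $|z-p|\ge c\ell/4$. Then $|x-z|$ and $|z-y|$ are both at least $c\ell/4$, and their sum is at least $\mu\ell$, where $\mu=\sqrt{1+c^2/4}$. Hence $\int_\gamma w\ge m(c\ell/4)\mu\ell$.

We conclude that $m(\ell)\ge\min\{1,\mu\,m(c\ell/4)\}$ for $\ell\ge2s/c$. Iterating this $k$ times, where $\mu^k\eta\ge1$, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:invariant}
If $F$ is an $A$-bi-Lipschitz homeomorphism of $\RR^d$, then $F(K)$ is $c'$-porous on lines, with $c'=c'(c,A)$.
\end{lemma}

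\begin{proof}
Take $\eta=1/(2A^2)$ and $c'=1/(A^2R)$. Suppose that a segment $I$ lies in $U_{F(K)}(c'|I|)$. Then the curve $F^{-1}(I)$ lies in $U_K(s)$, where $s=Ac'|I|$. Its endpoints are at distance at least $|I|/A=Rs$, while the integral of $w$ along it is at most $\eta A|I|<|I|/A$. This contradicts Lemma \ref{lem:weight}.
\end{proof}

\begin{lemma}\label{lem:corrector}
There is $C_0=C_0(c,d)$ with the following property. If $0<\eta<1$, $0<\lambda\le\lambda_0(c,d,\eta)$ and $r>0$, then there is a smooth map $q\colon\RR^d\to\RR^d$, vanishing outside $U(r/2)$, such that
\[
|q|\le\eta r,\qquad|Dq|\le C_0,\qquad|D^2q|\le\frac{C_0}{\lambda r},
\]
and $|Dq-I|\le\eta$ on $U(\lambda r)$.
\end{lemma}

\begin{proof}
Form $\varrho$ with $s=2\lambda r$ and with $\eta/d$ in place of $\eta$. For $1\le i\le d$, put
\[ P_i(x)=\inf_{y}\big(y_i+\varrho(x,y)\big). \]
Lemma \ref{lem:weight} gives $x_i-Rs\le P_i(x)\le x_i$. The function $P_i$ is $1$-Lipschitz with respect to $\varrho$. It is thus $4/c$-Lipschitz on $\RR^d$ and locally $\eta/d$-Lipschitz on $U(s)$.

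Let $P$ be the mollification of $(P_1,\dots,P_d)$ at radius $\lambda r$. Then $|P-\id|\le dRs$, $|DP|\le C$, $|D^2P|\le C/(\lambda r)$, and $|DP|\le\eta$ on $U(\lambda r)$, where $C=C(c,d)$. Let $\zeta$ be a cutoff that equals $1$ on $U(r/4)$, vanishes outside $U(r/2)$, and has $|D^k\zeta|\le Cr^{-k}$ for $k\le2$. If $\lambda\le\min\{1/4,\eta/(2dR)\}$, then $q=\zeta\cdot(\id-P)$ has the stated properties.
\end{proof}

\section{Factoring towers}\label{sec:towers}

Throughout this section $d\ge3$, and all constants may depend on $d$.

\subsection{Towers}
A tower builds a mapping one scale at a time.

\begin{definition}\label{def:tower}
A family $(F_\tau)_{\tau\in\RR}$ of diffeomorphisms of $\RR^d$ is an \emph{$A$-tower over $K$} if the following hold.
\begin{enumerate}[(T1)]
\item Each $F_\tau$ is $(A,2^{-\tau})$-smooth.
\item $F_\tau(x)$ and $DF_\tau(x)$ are locally Lipschitz in $\tau$, with $|\partial_\tau F_\tau|\le A2^{-\tau}$ and $|\partial_\tau DF_\tau|\le A$.
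\item If $\tau\ge\sigma$, then $F_\tau=F_\sigma$ outside $U_K(A2^{-\sigma})$.
\item $F_\tau=\id$ for all sufficiently negative $\tau$, and $F_\tau$ equals a fixed map $F_\infty$ for all sufficiently large $\tau$.
\end{enumerate}
\end{definition}

The goal of this section is the following bound. The point is that it does not depend on the number of scales involved.

\begin{proposition}\label{prop:tower}
If $(F_\tau)$ is an $A$-tower over a set that is $c$-porous on lines, then $\|F_\infty\|\le C(A,c)$.
\end{proposition}

\begin{lemma}\label{lem:operations}
Let $(F_\tau)$ be an $A$-tower over $K$, and let $K'=F_\infty(K)$. Then $(F_\tau^{-1})$ is an $A'$-tower over $K'$. If $(\Psi_\tau)$ is an $A$-tower over $K'$, then $(\Psi_\tau\circ F_\tau)$ is an $A'$-tower over $K$. Here $A'$ depends only on $A$.
\end{lemma}

\begin{proof}
Conditions (T1) and (T2) follow from the chain rule, since a second derivative of size $2^\tau$ is always multiplied by a velocity of size $2^{-\tau}$ in (T2). Condition (T4) is clear.

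For (T3), let $\tau\ge\sigma$. If $y\notin U_{K'}(A^22^{-\sigma})$, then $x=F_\infty^{-1}(y)$ lies outside $U_K(A2^{-\sigma})$, so $F_\tau^{-1}(y)=x$. If $x\notin U_K(A^22^{-\sigma})$, then $F_\tau(x)=F_\infty(x)$ lies outside $U_{K'}(A2^{-\sigma})$, so $\Psi_\tau(F_\tau(x))=\Psi_\sigma(F_\sigma(x))$.
\end{proof}

\subsection{Contracting the derivative}
The next lemma is the only place in this section where $d\ge3$ is needed.

\begin{lemma}\label{lem:contract}
Let $(F_\tau)$ be an $A$-tower. There is a map $H\colon\RR^d\times\RR\times[0,1]\to\GL^+(d)$ with the following properties, where $C=C(A)$.
\begin{enumerate}[(i)]
\item $H(x,\tau,0)=DF_\tau(x)$ and $H(x,\tau,1)=I$.
\item $|H|\le C$ and $|H^{-1}|\le C$. Moreover, $H(x,\tau,a)$ is $C2^\tau$-Lipschitz in $x$ and $C$-Lipschitz in $\tau$ and in $a$.
\item $H(x,\tau,a)=I$ for all sufficiently negative $\tau$.
\end{enumerate}
\end{lemma}

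\begin{proof}
Give $X=\RR^d\times\RR$ the metric $4^\tau|dx|^2+d\tau^2$, which has constant negative curvature. The map $(x,\tau)\mapsto DF_\tau(x)$ is Lipschitz on $X$ and takes values in a compact subset of $\GL^+(d)$. Polar decomposition deforms it into $\SO(d)$. We lift the result to a map $u\colon X\to S$, where $S$ is the universal cover of $\SO(d)$. The manifold $S$ is compact because $d\ge3$. For (i) and (ii), it suffices to find a null-homotopy of $u$ whose Lipschitz constant depends only on $A$.

Lift to $X$ a fine smooth triangulation of a compact quotient of $X$, which exists by \cite{Borel}, and order the vertices. Say that a map or homotopy has \emph{finite type} if its restrictions to the simplices, viewed as maps on standard simplices, come from a finite list of Lipschitz maps that depends only on $A$. Such maps are uniformly Lipschitz. By simplicial approximation we may assume that $u$ has finite type.

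We make $u$ constant on successive skeleta. For the $1$-skeleton we use that $S$ is simply connected. Suppose that $u$ is constant on the $(k-1)$-skeleton, where $k\ge2$. Then $u$ defines a $k$-cocycle $z$ with values in a fixed finite subset of the finitely generated abelian group $\pi_k(S)$. Suppose that $z=\delta b$, where $b$ also takes values in a fixed finite set. The usual homotopy of obstruction theory then makes $u$ constant on the $k$-skeleton. It is built one simplex at a time, and each choice depends only on $u$, on $b$, and on earlier choices within that simplex. So it can be taken to have finite type.

We find $b$ for one cyclic summand of $\pi_k(S)$ at a time. For a finite summand, any primitive will do, and one exists because $X$ is contractible. Now let $z$ be a bounded integer cocycle. Its smooth Whitney form is a bounded closed $k$-form $\alpha$ whose integrals over simplices are the values of $z$. Put $\psi_s(x,\tau)=(x,\tau+s)$. For $s<0$ this map contracts the $x$-directions by $2^s$. Since $k\ge2$, the form
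\[ \int_{-\infty}^0\psi_s^*(\iota_{\partial_\tau}\alpha)\,ds \]
is a bounded primitive of $\alpha$. Integrating it over simplices gives a bounded real cochain $b_1$ with $\delta b_1=z$. Let $b_0$ be any integer primitive of $z$, and write $b_0-b_1=\delta e$ with $e$ real. Then
\[ b=b_0-\delta\lfloor e\rfloor=b_1+\delta(e-\lfloor e\rfloor) \]
is a bounded integer primitive of $z$. This proves (i) and (ii).

Finally, choose $\tau_*$ so that $F_\tau=\id$ for $\tau\le\tau_*$. To obtain (iii), replace $H(x,\tau,a)$ by $H(x,\tau_*,a)^{-1}H(x,\tau,a)$ for $\tau\ge\tau_*$, and by $I$ for $\tau\le\tau_*$. This preserves (i) and (ii).
\end{proof}

\subsection{Traversing many scales at once}
Given $M\ge1$ and $\sigma_0\in\RR$, put $\sigma_m=\sigma_0+2mM$ for $m\in\ZZ$. We call the intervals $[\sigma_m,\sigma_m+M]$ \emph{gaps} and the intervals $[\sigma_m+M,\sigma_{m+1}]$ \emph{blocks}.

\begin{lemma}\label{lem:gaps}
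For all $A$ and $c$ there are $M_0$ and $A'$ with the following property. Let $(F_\tau)$ be an $A$-tower over a set $K$ that is $c$-porous on lines, and let $M\ge M_0$.
\begin{enumerate}[(i)]
\item There is an $A'$-tower $(\Psi_\tau)$ over $K$ such that $\|\Psi_\infty\|\le A'M$ and $\Psi_\tau\circ F_\tau^{-1}$ is independent of $\tau$ on each block.
\item If $F_\tau$ is independent of $\tau$ on each gap, then $\|F_\infty\|\le A'M$.
\end{enumerate}
\end{lemma}

It is important that $A'$ does not depend on $M$.

\begin{proof}
We treat both parts with one construction. It involves a large integer $n$, a small $\eta>0$, and a small $\lambda\le\lambda_0(c,d,\eta)$. They are chosen in this order and depend only on $A$ and $c$. We then take $M_0\ge1$ with $A2^{-M_0}\le\lambda^n$. The constants $C,C_1,C_2,C_3$, and those implied by $O(\cdot)$, depend only on $A$ and $c$, and not on $n$, $\eta$, $\lambda$ or $M$.

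\smallskip
\emph{Step 1: the target derivatives.} The construction depends on a parameter $(a,t)$ in a polygonal arc $\mathcal P$. In case (i), let
\[ o=M,\qquad\mathcal P=\{1\}\times[M,2M]. \]
In case (ii), let
\[ o=0,\qquad\mathcal P=\big(\{1\}\times[0,2M]\big)\cup\big([0,1]\times\{2M\}\big). \]
Put $\sigma_m^*=\sigma_m+o$, and for $0\le i\le n$ put
\[
r_{m,i}=\lambda^i2^{-\sigma_{m+1}},\qquad U_{m,i}=U(r_{m,i}),\qquad V_m=U(A2^{-\sigma_m-M}).
\]
These sets do not depend on $(a,t)$, and by the choice of $M_0$ they are nested:
\[ U_{m-1,n}\supset V_m\supset U_{m,0}\supset\dots\supset U_{m,n}. \]
Define
\[ \beta_m=F_{\sigma_m^*}^{-1}\circ F_{\sigma_m+t}. \]
This map is $(C,r_{m,0})$-smooth and $A^2$-bi-Lipschitz. In both cases it is the identity outside $V_m$, and so it maps $V_m$ to itself. In case (ii) this uses that $F_\tau$ is constant on the gaps.

With $H$ from Lemma \ref{lem:contract}, define
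\[
T_{m,i}(x)=H\big(\beta_m(x),\sigma_m^*,a\big)\,H\big(\beta_m(x),\sigma_m^*,\tfrac{ai}{n}\big)^{-1}H\big(x,\sigma_m+t,\tfrac{ai}{n}\big).
\]
These matrices and their inverses are bounded by a constant, which we call $C_1/2$. They are $C/r_{m,0}$-Lipschitz in $x$, and
\begin{equation}\label{eq:Tstep}
|T_{m,i}-T_{m,i-1}|\le C/n.
\end{equation}
They are also $C$-Lipschitz in $(a,t)$. For the dependence on $t$, note that $|\partial_t\beta_m|\le C2^{-\sigma_m-t}\le C2^{-\sigma_m^*}$, while $H(\cdot,\sigma_m^*,\cdot)$ is $C2^{\sigma_m^*}$-Lipschitz in $x$.

We have $T_{m-1,n}=H(\cdot,\sigma_{m-1}+t,a)$, and this equals $H(\cdot,\sigma_m^*,a)$. Indeed, either $a=1$ and both are $I$, or $t=2M$ and $o=0$. Lemma \ref{lem:contract}(i) and the chain rule now give
\begin{equation}\label{eq:Tmatch}
T_{m,0}=(T_{m-1,n}\circ\beta_m)\,D\beta_m.
\end{equation}

\smallskip
\emph{Step 2: the maps.} Choose $m_0$ so negative that $F_\tau=\id$ and $H(\cdot,\tau,\cdot)=I$ for $\tau\le\sigma_{m_0}+M$. Choose $m_1>m_0$ so that $F_\tau=F_\infty$ for $\tau\ge\sigma_{m_1}$. Let $q_{m,i}$ be given by Lemma \ref{lem:corrector} with $r=r_{m,i-1}$.

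Start with $\Phi_{m_0-1,n}=\id$. For $m_0\le m\le m_1$ and $1\le i\le n$, define
\[
\Phi_{m,0}=\Phi_{m-1,n}\circ\beta_m,\qquad\Phi_{m,i}=\Phi_{m,i-1}+B_{m,i}\,q_{m,i},
\]
where $B_{m,i}$ is the mollification at radius $\eta r_{m,i-1}$ of the matrix field
\[ E_{m,i}=T_{m,i}-D\Phi_{m,i-1}. \]
We prove the following by induction.
\begin{enumerate}[(a)]
\item Each $\Phi_{m,i}$ is a $C_1$-bi-Lipschitz diffeomorphism.
\item $|D^2\Phi_{m,0}|\le C_2/r_{m,0}$, and $|D^2\Phi_{m,i}|\le(C_0+1)/r_{m,i}$ for $i\ge1$.
\item $|D\Phi_{m,0}-T_{m,0}|\le A^2C_3\eta$ on $V_m$, and $|D\Phi_{m,i}-T_{m,i}|\le C_3\eta$ on $U_{m,i}$ for $i\ge1$.
\end{enumerate}
They hold for $\Phi_{m_0-1,n}$, since $T_{m_0-1,n}=I$.

Consider $\Phi_{m,0}$. Property (c) follows from \eqref{eq:Tmatch}, because $\beta_m(V_m)=V_m\subset U_{m-1,n}$. Outside $V_m$ the map equals $\Phi_{m-1,n}$, and on $V_m$ its derivative is close to $T_{m,0}$. So (a) follows from Hadamard's theorem if $\eta$ is small. Since $r_{m-1,n}\ge r_{m,0}$, the chain rule gives (b), with a constant $C_2$ determined by $A$, $C_0$ and $C_1$.

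Now let $i\ge1$, and abbreviate $r=r_{m,i-1}$, $E=E_{m,i}$, $B=B_{m,i}$, $q=q_{m,i}$. By (b), $E$ is $C/r$-Lipschitz on $\RR^d$. Hence
\[ |B-E|\le C\eta,\qquad|DB|\le C/r,\qquad|D^2B|\le C/(\eta r^2). \]
Since $|q|\le\eta r$ and $|Dq|\le C_0$, it follows that
\begin{equation}\label{eq:update}
\big|D\Phi_{m,i}-D\Phi_{m,i-1}-E\,Dq\big|\le C\eta.
\end{equation}
None of these constants involves $C_3$. By \eqref{eq:Tstep} and (c), we have $|E|\le\frac12$ and $|B|\le1$ on $U_{m,i-1}$, provided that $n$ is large and $\eta$ is small. On $U_{m,i}$ we have $|Dq-I|\le\eta$, so \eqref{eq:update} gives
\[ |D\Phi_{m,i}-T_{m,i}|\le|E|\,|Dq-I|+C\eta\le(C+1)\eta. \]
This is (c), with $C_3=C+1$. In particular the errors do not accumulate.

On the larger set $U_{m,i-1}$, \eqref{eq:update} and (c) give
\begin{equation}\label{eq:model}
D\Phi_{m,i}=T_{m,i-1}+(T_{m,i}-T_{m,i-1})\,Dq_{m,i}+O(\eta).
\end{equation}
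The right side is within $C/n+C\eta$ of $T_{m,i-1}$. Outside $U_{m,i-1}$ the map has not changed. This proves (a), for $n$ large and $\eta$ small. The same argument shows that every convex combination of $\Phi_{m,i-1}$ and $\Phi_{m,i}$ is a $C_1$-bi-Lipschitz diffeomorphism. Finally,
\begin{align*}
|D^2\Phi_{m,i}|&\le|D^2\Phi_{m,i-1}|+|D^2B|\,|q|+2|DB|\,|Dq|+|B|\,|D^2q|\\
&\le\frac Cr+\frac{C_0}{\lambda r},
\end{align*}
which gives (b) if $\lambda$ is small. The induction is complete.

\smallskip
\emph{Step 3: dependence on the parameter.} Write $\Phi^{a,t}=\Phi_{m_1,n}$. Each stage of the construction changes the map only inside the corresponding one of our nested sets. Therefore, almost everywhere, $D\Phi^{a,t}$ equals
\begin{itemize}
\item $I$ outside $V_{m_0}$;
\item $T_{m,0}+O(\eta)$ on $V_m\setminus U_{m,0}$;
\item the right side of \eqref{eq:model} on $U_{m,i-1}\setminus U_{m,i}$;
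\item $T_{m,n}+O(\eta)$ on $U_{m,n}\setminus V_{m+1}$, and on $U_{m_1,n}$ when $m=m_1$.
\end{itemize}
Neither these sets nor the maps $q_{m,i}$ depend on $(a,t)$, and the $T_{m,i}$ are $C$-Lipschitz in $(a,t)$. So if two points of $\mathcal P$ are within distance $\eta$, the corresponding maps $\Phi$ and $\Phi'$ satisfy $\Lip(\Phi'-\Phi)\le C\eta$. By (a), for $\eta$ small,
\[ \Lip(\Phi'\circ\Phi^{-1}-\id)\le\tfrac12. \]
At $(a,t)=(1,o)$ we have $\beta_m=\id$ and $T_{m,i}=I$, so all corrections vanish and $\Phi^{1,o}=\id$. Walking along $\mathcal P$ and using (F1), we obtain
\begin{equation}\label{eq:length}
\|\Phi^{a,t}\|\le CM/\eta\quad\text{for all }(a,t)\in\mathcal P.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} In case (ii), take $(a,t)=(0,2M)$. Then $T_{m,i}=DF_{\sigma_{m+1}}$ for all $i$. By induction, $\Phi_{m,0}=F_{\sigma_{m+1}}$ and $E_{m,i}=0$. Thus $\Phi^{0,2M}=F_\infty$, and \eqref{eq:length} proves (ii).

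In case (i), take $(a,t)=(1,2M)$. For $m_0\le m\le m_1$, define
\[ \Psi_\tau=\Phi_{m-1,n}\circ F_{\sigma_m+M}^{-1}\circ F_\tau\qquad\text{for }\sigma_m+M\le\tau\le\sigma_{m+1}. \]
During the first unit of time after $\sigma_{m+1}$, let $\Psi_\tau$ run piecewise linearly through $\Phi_{m,0},\dots,\Phi_{m,n}$, spending time $1/n$ on each piece. At all other times keep it constant.

On the blocks, (T1) and (T2) follow from the chain rule, since $\Phi_{m-1,n}$ is $(C,2^{-\sigma_m-M})$-smooth. On the gaps they follow from (a), (b) and $|B_{m,i}q_{m,i}|\le r_{m,0}$, with a constant at most $C(n+\lambda^{-n})$. All changes made after time $\sigma$ take place in $U(2A2^{-\sigma})$, which gives (T3). So $(\Psi_\tau)$ is an $A'$-tower with $A'$ independent of $M$. By construction $\Psi_\tau\circ F_\tau^{-1}$ is constant on each block. Since $\Psi_\infty=\Phi^{1,2M}$, \eqref{eq:length} proves (i).
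\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
By Lemmas \ref{lem:invariant} and \ref{lem:operations}, $(F_\tau^{-1})$ is an $A_1$-tower over the set $K'=F_\infty(K)$, which is $c'$-porous on lines. Apply Lemma \ref{lem:gaps}(i) to this tower, with $M\ge M_0(A_1,c')$. We get an $A_2$-tower $(\Psi_\tau)$ over $K'$ such that $\|\Psi_\infty\|\le A_2M$ and
\[ G_\tau=\Psi_\tau\circ F_\tau \]
is constant on each block. By Lemma \ref{lem:operations}, $(G_\tau)$ is an $A_3$-tower over $K$.

The constants $A_1,A_2,A_3$ depend only on $A$ and $c$. We may therefore choose $M=M(A,c)$ so that also $M\ge M_0(A_3,c)$. Replacing $\sigma_0$ by $\sigma_0+M$ turns blocks into gaps, so Lemma \ref{lem:gaps}(ii) gives $\|G_\infty\|\le C(A,c)$. Since $F_\infty=\Psi_\infty^{-1}\circ G_\infty$, the proposition follows.
\end{proof}

\section{Smoothing in dimension three}\label{sec:smoothing}

We need uniform versions of Theorems \ref{thm:EK}--\ref{thm:Cerf}. In the next lemma, note that $\theta'$ does not depend on $A$.

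\begin{lemma}\label{lem:cutoff}
For all $0<\kappa<1$ and $\theta>0$ there is $\theta'>0$, and for every $A$ there is $A'$, with the following property. Let $X\subset\overline B(0,2)$ and $Z\subset\RR^3$. Let $h$ be an $(A,1)$-smooth map on $U_X(\kappa)$ with $|h-\id|\le\theta'$ and with $h=\id$ on $U_X(\kappa)\cap U_Z(\kappa)$. Then there is a diffeomorphism $H$ of $\RR^3$ with
\[ H=h\text{ on }X,\qquad H=\id\text{ on }Z,\qquad|H-\id|\le\theta, \]
which is joined to the identity by an $(A',1)$-smooth path supported in $B(0,3)$.
\end{lemma}

\begin{proof}
Fix a cubical grid of mesh $\kappa/100$. Replace $X$ and $Z\cap B(0,4)$ by the unions of the closed cubes that meet them, and replace $\kappa$ by $0.9\kappa$. Only finitely many pairs $(X,Z)$ remain, so we may fix one. Let $U=U_X(\kappa/2)$, which lies in $B(0,3)$.

Let $\gamma>0$ be small, depending on $A$, $\kappa$ and $\theta$. The Arzel\`a--Ascoli theorem and mollification give a finite list of $C^\infty$ maps $h_0$ on $U$ such that every admissible $h$ is within $\gamma$ of one of them in $C^1(U)$. We can take each $h_0$ to be $2A$-bi-Lipschitz, within $2\theta'$ of the identity, and equal to the identity on $U\cap U_Z(\kappa/2)$.

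If $\theta'$ is small, Theorem \ref{thm:EK} gives for each $h_0$ a homeomorphism supported in $U$ that equals $h_0$ on $U_X(\kappa/3)$, equals the identity on $U_Z(\kappa/3)$, and moves points by at most $\theta/3$. Theorem \ref{thm:MM} replaces it by a $C^\infty$ diffeomorphism $H_0$ supported in $U$ that equals $h_0$ on $U_X(\kappa/4)$, equals the identity on $Z$, and moves points by at most $2\theta/3$. Theorem \ref{thm:Cerf} joins $H_0$ to the identity within $B(0,3)$. As the list is finite, these isotopies have uniform bounds.

Fix a cutoff $\zeta$ that equals $1$ on $X$ and has compact support in $U_X(\kappa/4)$, and put
\[ H=H_0+\zeta\cdot(h-h_0). \]
On the support of $\zeta$ we have $|(DH_0)^{-1}|\le2A$. So for $\gamma$ small, Hadamard's theorem shows that the segment from $H_0$ to $H$ consists of diffeomorphisms with uniform bounds. The map $H$ has the required properties.
\end{proof}

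The balls $B(z,1)$ with $z\in\ZZ^3$ cover $\RR^3$. Color $\ZZ^3$ by residues modulo $7$, with colors $1,\dots,N$, where $N=7^3$. Balls $B(z,3)$ of the same color have disjoint closures. Given a set $X_0$, let $X_k$ be the union of $X_0$ and the balls $B(z,1)$ of color at most $k$. Thus $X_N=\RR^3$. Put $\kappa_k=4^{-k}$.

\begin{lemma}\label{lem:smooth}
For all $L$ and $\theta>0$ there is $A$ with the following property. Let $f$ be an $L$-bi-Lipschitz homeomorphism of $\RR^3$. Let $X_0$ be a set, possibly empty, such that $f$ is $C^2$ with $|D^2f|\le L$ on $U_{X_0}(1)$. Then there is an $(A,1)$-smooth diffeomorphism $g$ of $\RR^3$ with $|g-f|\le\theta$ and $g=f$ on $X_0$.
\end{lemma}

\begin{proof}
We use tolerances $\theta_0\ll\theta_1\ll\dots\ll\theta_N\le\min\{\theta,\kappa_N/(4L)\}$. They are chosen from last to first and depend only on $L$ and $\theta$.

By the Arzel\`a--Ascoli theorem and Theorem \ref{thm:MM}, for each $z\in\ZZ^3$ there are an $L$-bi-Lipschitz homeomorphism $f_z$ and a $C^\infty$ diffeomorphism $\gamma_z$ with
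\[ |f_z-f|\le\theta_0\text{ on }B(z,4),\qquad|\gamma_z-f_z|\le\theta_0\text{ on }\RR^3. \]
Up to translations of the domain and the target, we may take the pairs $(f_z,\gamma_z)$ from a finite list that depends only on $L$ and $\theta_0$.

We construct $(A_k,1)$-smooth maps $g_k$ on $U_{X_k}(\kappa_k)$ with $|g_k-f|\le\theta_k$ and $g_k=f$ on $X_0$. Let $g_0$ be the restriction of $f$. Given $g_k$ and a point $z$ of color $k+1$, put
\[ X=U_{X_k}(\kappa_k/2)\cap B(z,2),\qquad h=\gamma_z^{-1}\circ g_k\text{ on }U_X(\kappa_k/2). \]
Then $|f_z\circ h-f_z|\le3\theta_k$, so $|h-\id|\le3L\theta_k$. Lemma \ref{lem:cutoff}, with $Z$ empty, gives a diffeomorphism $H_z$ with uniform bounds such that $H_z=h$ on $X$ and $|H_z-\id|\le\theta_{k+1}/(2L)$.

Define $g_{k+1}$ to be $g_k$ on $U_{X_k}(\kappa_k/2)$ and $\gamma_z\circ H_z$ on each of these balls $B(z,2)$. The definitions agree on overlaps, and $|g_{k+1}-f|\le\theta_{k+1}$. Restrict $g_{k+1}$ to $U_{X_{k+1}}(\kappa_{k+1})$. Two points of this set at distance less than $\kappa_{k+1}$ lie in a common piece of the definition. For points farther apart, closeness to $f$ gives bi-Lipschitz bounds. Hence $g_{k+1}$ is $(A_{k+1},1)$-smooth. Take $g=g_N$.
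\end{proof}

\begin{lemma}\label{lem:fragment}
There is an absolute constant $\theta_*>0$, and for every $A$ there is $A'$, with the following property. Let $\phi$ be an $(A,1)$-smooth diffeomorphism of $\RR^3$ with $|\phi-\id|\le\theta_*$. Let $X_0$ be a set, possibly empty, with $\phi=\id$ on $U_{X_0}(1)$. Then there are $(A',1)$-smooth paths $(H_z^s)$, $z\in\ZZ^3$, such that:
\begin{enumerate}[(i)]
\item $H_z^s$ is supported in $B(z,3)$, and $H_z^0=\id$;
\item $H_z^s=\id$ for all $s$ if $B(z,1)\subset X_0$;
\item $\phi=H_{[1]}^1\circ\dots\circ H_{[N]}^1$, where $H_{[k]}^s$ is the composition of the $H_z^s$ with $z$ of color $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose absolute tolerances $\theta_*=\theta_0\ll\dots\ll\theta_N=1$ from last to first, and let $\phi_0=\phi$. Suppose that $\phi_k$ is $(A_k,1)$-smooth, within $\theta_k$ of the identity, and equal to the identity on $U_{X_k}(\kappa_k)$. For each $z$ of color $k+1$ with $B(z,1)\not\subset X_0$, apply Lemma \ref{lem:cutoff} with
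\[ h=\phi_k,\qquad X=\overline B(z,2),\qquad Z=U_{X_k}(\kappa_k/2),\qquad\kappa=\kappa_k/2. \]
This gives the path $H_z^s$. Then $\phi_{k+1}=(H^1_{[k+1]})^{-1}\circ\phi_k$ is the identity on $Z$ and on these balls, so it satisfies the inductive hypothesis. Finally $\phi_N=\id$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

We prove the following statement.

\begin{proposition}\label{prop:flow}
Let $f$ be an orientation-preserving $L$-bi-Lipschitz homeomorphism of $\RR^3$, and let $K$ be $c$-porous on lines. Then $f$ agrees on $K$ with a map $F$ satisfying $\|F\|\le C(L,c)$. If $f$ is $\omega$-regular off $K$, then $\|f\|\le C(L,c,\omega)$.
\end{proposition}

Theorem \ref{thm:main} follows by (F2), after composing with a reflection if $f$ reverses orientation. The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:flow} follows at once.

\begin{proof}
We may assume that $0\in K$. We refer to the second assertion as the \emph{regular case}.

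\smallskip
\emph{Step 1: a reduction in the regular case.} Decompose $\RR^3\setminus K$ into Whitney cubes $Q$ of diameter comparable to $\kappa\dist(Q,K)$, where $\kappa$ is small. Use the associated partition of unity to glue the first-order Taylor polynomials of $f$ at the centers of the cubes. Extend the result by $f$ on $K$, and call it $\tilde f$. Off $K$ we have
\[
|D\tilde f-Df|\le C\omega(C\kappa),\quad|\tilde f-f|\le C\omega(C\kappa)\dist(\cdot,K),\quad|D^2\tilde f|\le\frac{CL}{\kappa\dist(\cdot,K)}.
\]
For suitable $\kappa=\kappa(L,\omega)$, the first two bounds give $\Lip(\tilde f-f)\le1/(2L)$. Then $\|\tilde f\circ f^{-1}\|\le1$ by (F1). Replacing $f$ by $\tilde f$ and increasing $L$, we may assume that $f$ is $C^2$ off $K$ with $|D^2f|\le L/\dist(\cdot,K)$.

\smallskip
\emph{Step 2: smoothing at every scale.} In what follows, $A$ denotes constants that depend only on $L$. For $j\in\ZZ$, let $r_j=2^{-j}$. Lemma \ref{lem:smooth}, rescaled, gives $(A,r_j)$-smooth diffeomorphisms $g_j$ with
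\[ |g_j-f|\le\frac{\theta_*r_j}{2L}. \]
In the regular case we also arrange that $g_j=f$ outside $U(2r_j)$.

The map $\phi_j=g_j^{-1}\circ g_{j+1}$ satisfies $|f\circ\phi_j-f|\le\theta_*r_j/L$, so $|\phi_j-\id|\le\theta_*r_j$. Apply Lemma \ref{lem:fragment} to it at scale $r_j$. In the regular case, take $X_0=\RR^3\setminus U(3r_j)$ there. We obtain an $(A,r_j)$-smooth path
\[ \phi_j^s=H_{[1]}^s\circ\dots\circ H_{[N]}^s \]
from the identity to $\phi_j$.

Let $\Lambda=60N$. Form $\psi_j^s$ from $\phi_j^s$ by deleting the factors whose balls have centers outside $U(\Lambda r_j)$. Each of the $N$ colors moves a point by at most $6r_j$. Therefore:
\begin{itemize}
\item $\psi_j^s$ is supported in $U(2\Lambda r_j)$ and moves points by at most $\Lambda r_j/10$;
\item $\psi_j^s=\phi_j^s$ on $U(\Lambda r_j/2)$;
\item in the regular case $\psi_j^s=\phi_j^s$ everywhere, since only trivial factors were deleted.
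\end{itemize}

\smallskip
\emph{Step 3: the tower.} Fix integers $j_0<j_1$. For $j_0\le j<j_1$ and $0\le s\le1$, define
\[ F_{j+s}=\psi_{j_0}^1\circ\dots\circ\psi_{j-1}^1\circ\psi_j^s. \]
Extend this family by the identity for $\tau\le j_0$ and by $F_{j_1}$ for $\tau\ge j_1$. We claim that it is an $A$-tower over $K$. Conditions (T3) and (T4) are clear.

The map $\psi_j^s$ sends $U(\Lambda r_j/2)$ into $U(\Lambda r_{j-1}/2)$. By induction on $j$,
\begin{equation}\label{eq:telescope}
F_{j+s}=g_{j_0}^{-1}\circ g_j\circ\phi_j^s\quad\text{on }U(\Lambda r_j/2).
\end{equation}
To check (T1) at a point $x$, let $k\in[j_0,j]$ be the largest index with $x\in U(2\Lambda r_k)$. If there is none, then $F_{j+s}$ is the identity near $x$. Otherwise the factors with index greater than $k$ are the identity near $x$. The factors with indices $k$, $k-1$ and $k-2$ carry $x$ into $U(3\Lambda r_k)\subset U(\Lambda r_{k-3}/2)$. On this set, \eqref{eq:telescope} shows that the remaining factors, if there are any, compose to $g_{j_0}^{-1}\circ g_{k-2}$. So near $x$ the map $F_{j+s}$ is a composition of at most five $(A,r_j)$-smooth maps. This proves (T1). Condition (T2) follows by differentiating $F_{j+s}=F_j\circ\psi_j^s$ in $s$.

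Proposition \ref{prop:tower} now gives $\|F_{j_1}\|\le C(L,c)$, independently of $j_0$ and $j_1$. By \eqref{eq:telescope},
\begin{equation}\label{eq:agree}
g_{j_0}\circ F_{j_1}=g_{j_1}\quad\text{on }K.
\end{equation}
In the regular case this holds on all of $\RR^3$.

\smallskip
\emph{Step 4: passing to the limit.} Put $y=F_{j_1}(0)$, $F'=F_{j_1}-y$ and $G=g_{j_0}(\cdot+y)$. The left side of \eqref{eq:agree} is $G\circ F'$. Let $j_0\to-\infty$ and $j_1\to\infty$.

By (F3), along a subsequence the maps $F'$ converge to a map $F''$ with $\|F''\|\le C(L,c)$. The maps $G$ are orientation-preserving and $A$-bi-Lipschitz, and they satisfy $G(0)=g_{j_1}(0)\to f(0)$ and $|D^2G|\le A2^{j_0}\to0$. Along a further subsequence they converge to an affine map $G''$, and $\|G''\|\le C(L)$ by (F1). The map $F=G''\circ F''$ agrees with $f$ on $K$, and everywhere in the regular case.
\end{proof}

\section{Sets that are not porous on lines}\label{sec:sharp}

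In this section we complete the proof of Theorem \ref{thm:flow}. Assume that $K$ is not $c$-porous on lines for any $c>0$. We construct a mapping that is regular off $K$ and is not a flow map.

\subsection{The mapping}
For a segment $J$, let $B_J$ be the closed ball of radius $|J|$ about its midpoint. We first find segments $J_n$ such that
\begin{equation}\label{eq:segments}
J_n\subset U(2^{-n}|J_n|)\quad\text{and the balls $B_{J_n}$ are pairwise disjoint.}
\end{equation}

By assumption there are segments $I_n\subset U(\epsilon_n|I_n|)$ with $\epsilon_n\to0$. Passing to a subsequence, and if necessary to subsegments of length $\sqrt{\epsilon_n}|I_n|$, we may assume that $|I_n|\to0$ or $|I_n|\to\infty$. In the first case we may assume that $I_n$ converges to a point $p\in K\cup\{\infty\}$. If $p$ is finite, let $J_n$ be the tenth of $I_n$ at the end farther from $p$. In all other cases, let $J_n$ be the tenth of $I_n$ at the end farther from $0$. The balls $B_{J_n}$ then tend to a point of $K\cup\{\infty\}$ that none of them contains. A subsequence satisfies \eqref{eq:segments}.

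Let $J=\{(0,0,s):|s|\le\frac12\}$. Fix a smooth function $\zeta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $R_n$ rotate each point $x$ about the vertical axis through the angle
\[ \vartheta_n(x)=2\pi\sum_{j=1}^n\zeta\big(2^j\dist(x,J)\big). \]
The map $R_n$ preserves $\dist(\cdot,J)$ and is the identity outside $B_J$. Its inverse is the opposite rotation. The distance from $x$ to the axis is at most $\dist(x,J)$, and for $k=1,2$ we have, almost everywhere,
\[ |D^k\vartheta_n(x)|\le C\big(\dist(x,J)+2^{-n}\big)^{-k}. \]
Hence the maps $R_n$ are uniformly bi-Lipschitz and $C^{1,1}$, with
\[ |D^2R_n(x)|\le\frac{C}{\dist(x,J)+2^{-n}}. \]

Let $S_n$ be a similarity taking $J$ to $J_n$. Define $f=S_n\circ R_n\circ S_n^{-1}$ on $B_{J_n}$ and $f=\id$ elsewhere. This is an orientation-preserving bi-Lipschitz homeomorphism. By \eqref{eq:segments},
\[ \dist(x,K)\le\dist(x,J_n)+2^{-n}|J_n|. \]
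So $f$ is locally $C^{1,1}$ off $K$, with $|D^2f|\le C/\dist(\cdot,K)$. In particular, $f$ is regular off $K$.

\subsection{The obstruction}
Suppose that $f$ is a flow map. The flow is a family $(F_t)_{t\in[0,1]}$ with $F_0=\id$ and $F_1=f$ such that, for some $A$,
\begin{equation}\label{eq:family}
F_t\text{ is $A$-bi-Lipschitz}\quad\text{and}\quad\Lip(F_t-F_{t'})\le A|t-t'|.
\end{equation}
These conditions are preserved when we conjugate by a similarity, subtract $F_t(0)$, or take a locally uniform limit. Families that satisfy them and fix $0$ are precompact. We take two limits.

First, conjugate by $S_n$ and let $n\to\infty$ along a subsequence. We get a family satisfying \eqref{eq:family} with $F_0=\id$ and with $F_1=\lim R_n$ on $B_J$.

Next, choose an interior point of $J$ at which $F_t|_J$ is differentiable for every rational $t$. Magnify about this point by $2^k$ and let $k\to\infty$ along a subsequence. The resulting family, still denoted by $(F_t)$, satisfies \eqref{eq:family} and $F_0=\id$. It is linear on the vertical axis:
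\[ F_t(se_3)=sv_t\quad\text{for all }s\in\RR. \]
This holds first for rational $t$, and then for all $t$ by continuity. The map $F_1$ fixes the axis. It rotates the points at distance $r$ from the axis through an angle that makes one full turn as $r$ crosses each interval $[2^{-j-1},2^{-j}]$.

The path $v_t$ is Lipschitz, and $|v_t|\ge1/A$. Choose a Lipschitz path of rotations $O_t$, with $O_0=I$, such that $O_tv_t$ is a positive multiple of $e_3$. Let $w(t,r)\in\mathbb C$ be the horizontal component of $O_tF_t(re_1)/r$.

The map $O_tF_t$ is $A$-bi-Lipschitz and sends the axis onto itself, so $|w|\ge1/A$. By \eqref{eq:family}, $w$ is Lipschitz in $t$, uniformly in $r>0$. A continuous branch of $\arg w$ therefore satisfies
\[ |\arg w(1,r)-\arg w(0,r)|\le C\quad\text{for all }r>0. \]
But $w(0,r)=1$, while $\arg w(1,r)$ is unbounded as $r\to0$. This contradiction completes the proof of Theorem \ref{thm:flow}. \qed

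\begin{remark}\label{rmk:twist}
Replacing each $\vartheta_n$ by $\vartheta_n/T$ gives a $(1+C/T)$-bi-Lipschitz homeomorphism whose $T$-th iterate is $f$. So this $f$ does factor into mappings of small distortion.
\end{remark}

\section{Homeomorphisms of the sphere}\label{sec:sphere}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Let $\chi$ be the chordal metric, normalized so that $\mathbb S^3$ has diameter one. For $x,y\in\RR^3$,
\[ |x-y|=\frac{\chi(x,y)}{\chi(x,\infty)\,\chi(y,\infty)}. \]
Hence $f|_{\RR^3}$ is $L^3$-bi-Lipschitz in the Euclidean metric. Also $|f(0)|\le L$, because $\chi(f(0),\infty)\ge1/L$.

By \cite[Lemma 8.1]{DRS}, there is $\epsilon'=\epsilon'(\epsilon)\in(0,1]$ such that every $(1+\epsilon')$-bi-Lipschitz homeomorphism of $\RR^3$ fixing $0$ is $(1+\epsilon)$-bi-Lipschitz for $\chi$. Theorem \ref{thm:main}(i) factors $f-f(0)$ into a controlled number of $(1+\epsilon')$-bi-Lipschitz maps. After inserting translations, each factor fixes $0$. By \cite[Lemma 8.2]{DRS}, the remaining translation by $f(0)$ is a composition of a number of chordally $(1+\epsilon)$-bi-Lipschitz maps that is bounded in terms of $L$ and $\epsilon$.
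\end{proof}

\begin{thebibliography}{99}

\bibitem{Alberti} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991), 110--118.

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, and D. Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., 2005, 3--22.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{Bate} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. 224 (2020), 1--65.

\bibitem{Borel} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

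\bibitem{Cohen} A. Cohen, \emph{Fractal uncertainty in higher dimensions}, Ann. of Math. 202 (2025).

\bibitem{DT} G. David and T. Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. 315 (1999), 641--710.

\bibitem{DRS} G. C. David, M. Romney, and R. Schul, \emph{Factorization and piecewise affine approximation of bi-Lipschitz mappings on large sets}, arXiv:2409.05825.

\bibitem{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem{FW} S. Ferry and S. Weinberger, \emph{Quantitative algebraic topology and Lipschitz homotopy}, Proc. Natl. Acad. Sci. USA 110 (2013), 19246--19250.

\bibitem{FM} A. Fletcher and V. Markovic, \emph{Decomposing diffeomorphisms of the sphere}, Bull. Lond. Math. Soc. 44 (2012), 599--609.

\bibitem{FV} A. Fletcher and V. Vellis, \emph{Decomposing multitwists}, J. Anal. Math. 152 (2024).

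\bibitem{FH} M. Freedman and Z.-X. He, \emph{Factoring the logarithmic spiral}, Invent. Math. 92 (1988), 129--138.

\bibitem{Gromov} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem{Hamilton} A. J. S. Hamilton, \emph{The triangulation of $3$-manifolds}, Quart. J. Math. Oxford 27 (1976), 63--70.

\bibitem{McM} B. B. McMillan, \emph{Indecomposable quasiconformal maps of manifolds}, arXiv:2605.21894.

\bibitem{Moise} E. E. Moise, \emph{Affine structures in $3$-manifolds. V}, Ann. of Math. 56 (1952), 96--114.

\bibitem{Munkres} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Lipschitz approximation and quasiconformal extension}, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 303--342.

\end{thebibliography}

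\end{document}
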